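\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage{enumerate}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Qbar}{\overline{\Q}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\fL}{\mathfrak{L}}
\newcommand{\tC}{\widetilde{C}}
\newcommand{\ba}{\boldsymbol{\alpha}}
\newcommand{\bu}{\boldsymbol{u}}

\title[$S$-integral points of fixed degree on affine varieties]{Algebraic $S$-integral points of fixed degree and bounded height on affine varieties}
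\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be an arbitrary affine variety over a number field $k$. For every sufficiently large $e$ we prove an asymptotic formula for the number of $S$-integral points of $X$ of degree $e$ over $k$ and bounded height. The exponents are determined by the degrees, genera and points at infinity of the curves on $X$. Special cases are tuples of algebraic $S$-integers, tuples of algebraic $S$-units and non-degenerate solutions of the unit equation. We answer a reciprocity question of Barroero in the negative, and we show that for a fixed variety the growth exponent can be a non-computable function of $e$.
\end{abstract}

\maketitle

\section{Introduction}

This article determines the asymptotic number of algebraic integral points of given large degree and bounded height on every affine variety. Height always means the absolute multiplicative Weil height $H$, see Section \ref{prelim}.

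Fix a number field $k\subseteq \Qbar$ and put $m=[k:\Q]$. We write $k(n,e)$ for the set of $\ba\in\Qbar^n$ with $[k(\ba):k]=e$. For $A\subseteq k(n,e)$, the number
$$
N(A,\cH)=|\{\ba\in A: H(\ba)\leq \cH\}|
$$
is finite by Northcott's Theorem. The asymptotics of $N(k(n,e),\cH)$ were found by Schanuel \cite{Scha} for $e=1$ and by Masser and Vaaler \cite{MV} for $n=1$. Schmidt proved general bounds \cite{Sch93} and settled the quadratic case over $\Q$ \cite{Sch95}. For further results, mainly with $n>e$, see Gao \cite{Gao}, Widmer \cite{Wid09} and Guignard \cite{Gui}.

Now let $S$ be a finite set of places of $k$ which includes all archimedean places. Let $\cO_{\overline S}$ be the integral closure in $\Qbar$ of the ring $\cO_S$ of $S$-integers, and put $\cO_S(n,e)=k(n,e)\cap\cO_{\overline S}^n$. Extending work of Chern and Vaaler \cite{CV}, Barroero \cite{Bar14,Bar15} obtained the asymptotics of $N(\cO_S(n,e),\cH)$ when $n=1$ or $e=1$. When $S$ has no finite places, Widmer \cite{Wid16} treated $n\geq e+8$, and Dietmann, Shankar and Widmer \cite{DSW} recently treated $k=\Q$, $e=2$ and all $n$. Grizzard and Gunther \cite{GG} counted algebraic units of fixed degree over $\Q$. We know of no asymptotic formula for integral points in the literature with $2\leq n<e$.

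All these are instances of one problem. Given a locally closed subvariety $X\subseteq\A^n$ defined over $k$, estimate the counting function of
$$
\cO_S(X,e)=X(\Qbar)\cap\cO_S(n,e).
$$
For $e=1$ there is no hope of a general answer, since deciding whether this set is empty is Hilbert's tenth problem. If the degree is unrestricted, the existence of integral points is governed by Rumely's local-global principle \cite{Rum}. We solve the counting problem for all large $e$, with no hypothesis on $X$.

By a \emph{curve} we mean a closed $k$-irreducible subvariety $C\subseteq\A^n$ of dimension one. It is a curve \emph{on $X$} if $C\setminus X$ is finite. Let $\tC$ be the normalization of its projective closure, and let $C_\infty$ be the set of closed points of $\tC$ above the hyperplane at infinity. Suppose that $C$ has $r$ geometric components, each of geometric genus $g$ and with $\ell$ branches at infinity. For a finite extension $F$ of $k$, let $S_F$ be the set of its places above $S$. We define
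$$
a_e(C)=\frac{e-r(g+\ell-1)}{\deg C},\qquad b(C)=\sum_{z\in C_\infty}\left(|S_{k(z)}|-1\right).
$$

\begin{theorem}\label{thmmain}
Let $X\subseteq\A^n$ be a locally closed subvariety defined over $k$. There are an integer $e_0$ and a finite set $\mathcal I$ of positive integers, depending on $X$, $k$ and $S$, such that the following holds for every $e\geq e_0$.
\begin{enumerate}[(i)]
\item The set $\cO_S(X,e)$ is non-empty if and only if $e$ is divisible by an element of $\mathcal I$.
\item Suppose that it is non-empty. As $C$ ranges over the curves on $X$ which contain a point of $\cO_S(X,e)$, the pair $(a_e(C),b(C))$ attains a lexicographic maximum $(a,b)$, and $a>0$. There is a constant $\gamma>0$ such that, as $\cH\to\infty$,
$$
N(\cO_S(X,e),\cH)\sim \gamma\,\cH^{mea}(\log\cH)^b .
$$
\end{enumerate}
\end{theorem}

The constant $\gamma$ is a convergent sum over the curves that attain the maximum, of which there may be infinitely many. The exponents are often easy to find. Recall that a solution of $\alpha_1+\dots+\alpha_n=1$ is called non-degenerate if no non-empty subsum of the left hand side vanishes.

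\begin{theorem}\label{thmunits}
Let $\mathcal U_S(n,e)$ be the set of points of $k(n,e)$ whose coordinates are units of $\cO_{\overline S}$. For $n\geq2$, let $\mathcal E_S(n,e)\subseteq \mathcal U_S(n,e)$ be the set of non-degenerate solutions of $\alpha_1+\dots+\alpha_n=1$. If $e$ is large enough in terms of $k$, $S$ and $n$, there are positive constants $\gamma_1,\gamma_2,\gamma_3$ with
\begin{align*}
N(\cO_S(n,e),\cH)&\sim\gamma_1\,\cH^{me^2}(\log\cH)^{|S|-1},\\
N(\mathcal U_S(n,e),\cH)&\sim\gamma_2\,\cH^{me(e-1)}(\log\cH)^{2|S|-2},\\
N(\mathcal E_S(n,e),\cH)&\sim\gamma_3\,\cH^{me(e-2)}(\log\cH)^{3|S|-3}.
\end{align*}
\end{theorem}

By part (i) of Theorem \ref{thmmain}, the existence of integral points depends periodically on $e$ for large $e$. One might expect that $a$ is then linear in $e$ on residue classes. This is far from true.

\begin{theorem}\label{thmre}
Let $k=\Q$ and $S=\{\infty\}$, and let $\mathcal R$ be a recursively enumerable set of integers $\geq3$. There is a smooth, geometrically irreducible, closed subvariety $X$ of an affine space such that, for all large $e$, the set $\cO_S(X,e)$ is non-empty and
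$$
a=\begin{cases}(e-1)/2&\text{if $e$ has a divisor in $\mathcal R$,}\\ e/3&\text{otherwise.}\end{cases}
$$
In particular, $a$ need not be a computable function of $e$.
\end{theorem}

Our results have three limitations. We give no error term, we do not make $e_0$ explicit, and we say nothing about degrees below $e_0$.

The proof of Theorem \ref{thmmain} has three parts. First, almost all points lie on curves of bounded degree. We show this by locating a point as a common zero of polynomials with small coefficients, a device used by Couveignes \cite{Cou}, after Ellenberg and Venkatesh \cite{EV}, to count number fields. Second, on one curve we count integral divisors in one linear system. Counting algebraic points through symmetric powers and linear systems is an old idea, see \cite{Fal,LR,Alv}, and \cite{Lev} for finiteness questions about integral points. Our count uses Schanuel's fundamental domain and is close in spirit to \cite{CLT,GG}. Third, we sum over infinitely many curves and infinitely many linear systems. This needs a bound which loses nothing in $\cH$, not even a logarithm, and which decays fast enough with the complexity of the system. We obtain it by splitting a region defined by decomposable forms into convex pieces, as Thunder \cite{Thu} does for a single form, and by a uniform descent on the Jacobians.

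Here are some more examples, all for large $e$ and with $\gamma$ a positive constant. The curve $y^2=x^3+1$ has $\sim\gamma\cH^{me(e-1)/3}(\log\cH)^{|S|-1}$ points. Over $\Q$ with $S=\{\infty,p\}$, the circle $x^2+y^2=1$ has $\sim\gamma\cH^{e(e-1)/2}(\log \cH)^b$ points, where $b=2$ if $p\equiv1 \bmod 4$ and $b=1$ otherwise. For the Markoff surface $X:x^2+y^2+z^2=3xyz$ over $\Q$, with $S=\{\infty\}$, the parity of $e$ matters:
\begin{equation}\label{markoff}
N(\cO_S(X,e),\cH)\sim\begin{cases}\gamma\,\cH^{e^2/2}&\text{if $e$ is even,}\\ \gamma\,\cH^{e(e-1)/2}\log\cH&\text{if $e$ is odd.}\end{cases}
\end{equation}

Following a question of Masser and Vaaler \cite{MV}, Barroero \cite{Bar15} asked whether the quotient
\begin{equation}\label{recip}
\frac{N\left(\cO_S(n,e),\cH^{1/e}\right)}{N\left(\cO_S(e,n),\cH^{1/n}\right)}
\end{equation}
always tends to a rational number, and proved that it does for $n=1$. The answer is negative. Fix $e\geq2$ and let $n$ be large. By Theorem \ref{thmunits}, the denominator has order $\cH^{mn}(\log\cH)^{|S|-1}$. Choose an extension $K/k$ of degree $e$ in which all places of $S$ split completely. Theorem 1.1 of \cite{Bar15}, applied to $K$ and to the intermediate fields, shows that the numerator is $\gg\cH^{mn}(\log\cH)^{e|S|-1}$. Hence \eqref{recip} tends to infinity.

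\section{Preliminaries}\label{prelim}

Let $F$ be a number field with discriminant $\Delta_F$. For a place $v$ of $F$, let $d_v$ be the local degree over $\Q$, and let $|\cdot|_v$ extend the usual real or $p$-adic absolute value. We write $\|\cdot\|_v$ for the maximum norm of a vector, or of the coefficient vector of a polynomial. The height of $P\in\PP^n(F)$ is
$$
H(P)=\prod_v\|P\|_v^{d_v/[F:\Q]},
$$
and $H(\ba)=H(1:\ba)$ for $\ba\in F^n$. We use the elementary properties of heights, as in \cite[Chapter 1]{BG}, without comment. We also need the following known facts, in which $Y\geq1$.

\begin{enumerate}[(F1)]
\item There are at most $(2Y)^{c(p,D)}$ points of $\PP^p(\Qbar)$ of degree at most $D$ and height at most $Y$. A number field of degree $D$ has $O_D(Y^{2D})$ elements of height at most $Y$, uniformly in the field \cite{Sch93,LM}.
\item Any $2D$ elements $\beta_1,\dots,\beta_{2D}$ of a number field of degree $D$ satisfy a non-trivial linear relation over $\Z$ with coefficients $O_D(H(\beta_1,\dots,\beta_{2D}))$. This is Siegel's Lemma \cite[Theorem 2.9.19]{BG}.
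\item A lattice of rank $s$ with successive minima $\lambda_1,\dots,\lambda_s$ for some norm has $O_s\left(\prod_i\max\{1,Y/\lambda_i\}\right)$ points of norm at most $Y$ \cite{Henk}.
\item If $[F:\Q]\leq D$, the number of $S_F$-units of $F$ of height at most $Y$ is $O_{D,|S|}\left((\log 2Y)^{|S_F|-1}\right)$. Indeed, $\log H$ comes from a norm on the logarithmic space. By Northcott's Theorem, its non-zero values on $F^*$ are bounded below and the torsion is bounded above in terms of $D$. The bound follows by packing balls.
\end{enumerate}

\begin{lemma}\label{lemcompare}
Let $f:Y\to Y'$ be a morphism between locally closed subvarieties of projective spaces over $\Qbar$. There is a constant $c$ with $H(f(y))\leq(2H(y))^c$ for all $y\in Y(\Qbar)$. If $f$ has finite fibers, we can also arrange that $H(y)\leq(2H(f(y)))^c$.
\end{lemma}

\begin{proof}
By Noetherian induction, it is enough to prove this on a dense open subset of an irreducible $Y$. On such a subset the affine coordinates of $f(y)$ are fixed rational functions of those of $y$. If the fibers are finite, each affine coordinate of $y$ is a root of a monic polynomial whose coefficients are fixed rational functions of $f(y)$. Both bounds follow.
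\end{proof}

Let $Z$ be an effective zero-cycle on $\PP^n$ defined over $F$, with geometric points $P_1,\dots,P_d$ listed with multiplicity. We put
$$
M(Z)=\prod_{i=1}^dH(P_i)^{[F:\Q]}.
$$
A \emph{Chow form} of $Z$ is a form $\Phi(\bu)=\prod_i(\bu\cdot P_i)$ in $\bu=(u_0,\dots,u_n)$, for some choice of homogeneous coordinates of the $P_i$. It is unique up to a scalar and can be chosen over $F$.

For a product of linear forms $\Phi=\prod_{i=1}^d L_i$ over $\overline{F_v}$, set $M_v(\Phi)=\prod_i\|L_i\|_v$. If $v$ is finite, then $M_v(\Phi)=\|\Phi\|_v$ by Gauss's Lemma. If $v$ is archimedean, the compactness of $\PP^n(\mathbb C)^d$ shows that $M_v$ is continuous on the set of such products and that $M_v(\Phi)\asymp_{n,d}\|\Phi\|_v$. For a Chow form $\Phi$ of $Z$ over $F$ we have
\begin{equation}\label{chowheight}
M(Z)=\prod_vM_v(\Phi)^{d_v}.
\end{equation}
Let $F\supseteq k$ and $\bu_\infty=(1,0,\dots,0)$. By Gauss's Lemma, all $P_i$ lie in $\cO_{\overline S}^n$ if and only if
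\begin{equation}\label{chowint}
|\Phi(\bu_\infty)|_v=\|\Phi\|_v\quad\text{for all }v\notin S_F.
\end{equation}

\section{Curves of bounded degree}\label{seccurves}

Here we state the result on curves from which the theorems of the introduction will be deduced.

\begin{definition}
Let $C$ be a curve. An \emph{integral divisor} on $\tC$ is an effective divisor all of whose geometric points map to $\cO_{\overline S}^n$.
\end{definition}

An integral divisor need not be prime or reduced. For instance, a smooth point of $C$ in $\cO_S^n$ gives integral divisors of every degree.

Let $F$ be the algebraic closure of $k$ in the function field of $C$, so that $[F:k]=r$. Then $\tC$ is a smooth, projective, geometrically irreducible curve of genus $g$ over $F$. It maps birationally onto a curve of degree $\delta=(\deg C)/r$ in $\PP^n_F$. A divisor of degree $e$ over $k$ has degree $d=e/r$ over $F$, and
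\begin{equation}\label{aed}
a_e(C)=\frac{d+1-g-\ell}{\delta}.
\end{equation}
Since $1\leq\ell\leq\delta$ and $g\leq(\delta-1)(\delta-2)/2$, we have
\begin{equation}\label{abounds}
\frac{e}{\deg C}-\deg C\leq a_e(C)\leq\frac{e}{\deg C}.
\end{equation}

\begin{theorem}\label{thmcurves}
Let $\rho$ be a positive integer and let $e$ be large enough in terms of $k$, $n$ and $\rho$. To every curve $C\subseteq\A^n$ of degree at most $\rho$ one can attach non-negative real numbers $\gamma(C)$ and $\Gamma(C)$ with the following properties.
\begin{enumerate}[(i)]
\item The sum of $\Gamma(C)$ over all these curves converges, and for every $\cH\geq2$
$$
N(\cO_S(C,e),\cH)\leq\Gamma(C)\,\cH^{mea_e(C)}(\log\cH)^{b(C)}.
$$
\item For fixed $C$, as $\cH\to\infty$,
$$
N(\cO_S(C,e),\cH)=(\gamma(C)+o(1))\,\cH^{mea_e(C)}(\log\cH)^{b(C)}.
$$
\item If $\tC$ has an integral divisor of degree $e$ over $k$, then $\gamma(C)>0$. Otherwise $\cO_S(C,e)$ is empty.
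\end{enumerate}
\end{theorem}

\section{Proof of Theorems \ref{thmmain}, \ref{thmunits} and \ref{thmre}}

We assume Theorem \ref{thmcurves} in this section. Two more ingredients are needed. The first says that few points escape the curves of bounded degree.

\begin{lemma}\label{lemoff}
For every $\varepsilon>0$ there is a $\rho=\rho(k,n,\varepsilon)$ with the following property. If $e$ is large enough, only $O_{k,n,e}(\cH^{\varepsilon me^2})$ points of $k(n,e)$ of height at most $\cH$ lie on no curve of degree at most $\rho$.
\end{lemma}

\begin{proof}
Choose an integer $s_0\geq8m/\varepsilon$, put $\rho=s_0^n$ and assume $e>\rho$. Implied constants may depend on $k,n,e$. Let $\ba$ be a point as in the statement. We may fix $D=[\Q(\ba):\Q]$, which satisfies $e\leq D\leq me$. There are integers $0\leq c_i\leq D^2$ such that $\xi=\sum c_i\alpha_i$ generates $\Q(\ba)$. We have $H(\xi,\alpha_i)\ll\cH$.

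Suppose that each pair $(\xi,\alpha_i)$ is a zero of an irreducible $f_i\in\Q[x,y]$ of degree at most $s_0$. As $\xi$ has degree $D>s_0$, the variable $y$ occurs in $f_i$. By irreducibility, $f_i(x_0,y)$ is then a non-zero polynomial for every $x_0\in\Qbar$. Consider the algebraic set
$$
\left\{(y_1,\dots,y_n): f_i\Big(\sum_jc_jy_j,\,y_i\Big)=0\text{ for }i=1,\dots,n\right\}.
$$
The function $\sum c_jy_j$ has finite fibers on it, so its dimension is at most one. By B\'ezout's inequality, the degrees of its components add up to at most $\rho$. The $D>\rho$ conjugates of $\ba$ therefore cannot be isolated points. Hence $\ba$ lies on a curve of degree at most $\rho$, contrary to our assumption.

So for some $i$ the pair $(\xi,\eta)=(\xi,\alpha_i)$ is not a zero of any non-zero rational polynomial of degree at most $s_0$. We count such pairs. Put $j_1=\lceil2\sqrt D\,\rceil$ and fix $2D$ monomials of degree at most $j_1$. By (F2), a non-zero combination $f$ of them with integer coefficients $\ll\cH^{j_1}$ vanishes at $(\xi,\eta)$. There are $\ll\cH^{2Dj_1}$ possibilities for $f$, and hence, up to a scalar, for an irreducible factor $f_0$ of $f$ which vanishes at $(\xi,\eta)$. The degree $s$ of $f_0$ satisfies $s_0<s\leq j_1$.

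Fix $f_0$ and take its leading monomial in the graded lexicographic order. The monomials not divisible by it are linearly independent modulo $f_0$, and there are exactly $s$ of them in each degree $\geq s$. We can thus fix $2D$ of them of degree at most $j_2=j_1+2D/s_0$. By (F2) again, $(\xi,\eta)$ is a zero of one of $\ll\cH^{2Dj_2}$ polynomials coprime to $f_0$. Each of these has $O(1)$ zeros in common with $f_0$.

There are therefore $\ll\cH^{2D(j_1+j_2)}$ possibilities for the field $\Q(\xi)=\Q(\ba)$. By (F1), each field accounts for $\ll\cH^{2Dn}$ points. Finally, for large $e$,
$$
2D(j_1+j_2+n)\leq me\left(\frac{4me}{s_0}+8\sqrt{me}+4+2n\right)\leq\varepsilon me^2.\qedhere
$$
\end{proof}

The second ingredient provides curves with many integral points.

\begin{lemma}\label{lemindex}
There are curves $C_1,\dots,C_h$ on $X$ and positive integers $I_1,\dots,I_h$, with $h\geq0$, such that the following holds for all large $e$. If $\cO_S(X,e)$ is non-empty, then some $I_i$ divides $e$. If $I_i$ divides $e$, then $\tC_i$ has an integral divisor of degree $e$ over $k$.
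\end{lemma}

\begin{proof}
Partition $X$ into finitely many smooth, $k$-irreducible, locally closed subvarieties. We may ignore those of dimension zero and those without a point in $\cO_{\overline S}^n$. Let $X_1,\dots,X_h$ be the others, and let $I_i$ be the greatest common divisor of the degrees over $k$ of the integral closed points of $X_i$. Choose finitely many of these points whose degrees already have greatest common divisor $I_i$.

The variety $X_i$ is geometrically irreducible over its field of constants. By Bertini's Theorem with prescribed points \cite{AK}, the chosen points lie on a smooth $k$-irreducible curve in $X_i$. Let $C_i$ be its closure in $\A^n$. The chosen points lift to $\tC_i$ with the same degrees, and every large multiple of $I_i$ is a non-negative integral combination of these degrees.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmmain}]
Take the curves of Lemma \ref{lemindex} and put $\mathcal I=\{I_1,\dots,I_h\}$. There is nothing to prove if $h=0$. Otherwise let $\rho_0=\max_i\deg C_i$ and $\varepsilon=1/(2\rho_0)$, and choose $\rho\geq2\rho_0$ for which Lemma \ref{lemoff} holds. Let $e$ be large.

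If $I_i\mid e$, then $a_e(C_i)>\varepsilon e$ by \eqref{abounds}. By Theorem \ref{thmcurves}, $\cO_S(C_i,e)$ is infinite, and all but finitely many of its points lie in $X$. Together with Lemma \ref{lemindex}, this proves (i).

Now suppose that $\cO_S(X,e)$ is non-empty, so that some $I_i$ divides $e$. A curve of degree greater than $\rho$ has $a_e(C)\leq\varepsilon e$, and on curves of degree at most $\rho$ the pair $(a_e(C),b(C))$ takes finitely many values. Hence the maximum $(a,b)$ exists, it is attained only in degree at most $\rho$, and $a>\varepsilon e$.

Let $C\neq C'$ be curves of degree at most $\rho$. By B\'ezout's inequality, the cardinality of $C\cap C'$, and that of one of $C\cap X$ and $C\setminus X$, is bounded in terms of $\rho$ and $X$. These sets are Galois stable, so they contain no point of degree $e$. Lemma \ref{lemoff} now gives
$$
N(\cO_S(X,e),\cH)=\sum_CN(\cO_S(C,e),\cH)+O\left(\cH^{\varepsilon me^2}\right),
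$$
where $C$ runs over the curves on $X$ of degree at most $\rho$ which contain a point of $\cO_S(X,e)$. Divide by $\cH^{mea}(\log\cH)^b$. By Theorem \ref{thmcurves} and dominated convergence, the quotient tends to the sum of $\gamma(C)$ over those of these curves with $(a_e(C),b(C))=(a,b)$. This sum is finite and positive.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmunits}]
A line in $\A^n$ has $(a_e,b)=(e,|S|-1)$, and every other curve has $a_e\leq e/2$. A coordinate axis has integral divisors of every degree. The first formula follows from Theorem \ref{thmmain} and Theorem \ref{thmcurves}.

For the other two, let $\iota$ send $\ba\in\mathbb G_m^n$ to the tuple of all monomials of degree at most $n+1$ in $\ba$, each divided by $\alpha_1\cdots\alpha_n$. The coordinates of $\iota(\ba)$ include $1$ and all $\alpha_i^{\pm1}$. So $\iota$ is a closed embedding into an affine space, $\iota(\ba)$ is integral exactly when all $\alpha_i$ are units, and $H(\iota(\ba))=H(\ba)^{n+1}$. As $\iota$ comes from the Veronese embedding, it multiplies degrees of curves by $n+1$. The points at infinity of the image are the points above the $n+1$ coordinate hyperplanes of $\PP^n$.

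The image of a curve of degree at least $2$ thus has $(n+1)a_e\leq e/2$. A line meeting $\mathbb G_m^n$ is parametrized by non-zero binary linear forms $(L_0:\dots:L_n)$ over $k$. If they have $\ell$ distinct zeros in all, its image has
$$
(n+1)a_e=e+1-\ell,\qquad b=\ell(|S|-1).
$$
We always have $\ell\geq2$. The diagonal has $\ell=2$ and contains $(1,\dots,1)$. This gives the second formula.

For the third, let $X$ be the image of the set of non-degenerate solutions, which is locally closed. A line of solutions satisfies $L_1+\dots+L_n=L_0$. If $\ell=2$, the $L_i$ which are not proportional to $L_0$ have sum zero, and all solutions on the line are degenerate. So $\ell\geq3$. The line $(x,n-1-x,-1,\dots,-1)$ has $\ell=3$ and contains only finitely many degenerate solutions. At the roots of $x^{e-1}(x-n+1)+1$ both $x$ and $n-1-x$ are units, so these roots form an integral divisor of degree $e$.
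\end{proof}

\begin{proof}[Proof of Theorem \ref{thmre}]
By Matiyasevich's Theorem \cite{Mat}, there is a polynomial $p\in\Z[x,y_1,\dots,y_s]$ such that, for $x\in\Z$, the equation $p(x,\boldsymbol y)=0$ is solvable in integers if and only if $x=2^j-1$ with $j\in\mathcal R$. Adding a variable, we may assume that $y_1$ does not occur in $p$. Let $X$ be the smooth, geometrically irreducible variety
$$
\{(x,\boldsymbol y,z,w):(2+xz)w=1\},
$$
embedded by the functions $z$, $w$, $p(x,\boldsymbol y)z^3$ and all monomials of degree $1$, $2$ or $3$ in $(x,\boldsymbol y)$.

Fix $x=w=1$, $z=-1$ and $y_2=\dots=y_s=0$, and let $y_1$ vary. This is a twisted cubic with one point at infinity and with integer points. It has $a_e=e/3$, and by \eqref{abounds} no curve of degree at least $3$ has a larger value.

Let $C$ be a curve on $X$ of degree at most $2$ with an integral point, and take a geometric component through this point. Every coordinate has degree at most $2$ as a function on it. Since $x^3$ and the $y_i^3$ are coordinates, $x$ and $\boldsymbol y$ are constant on the component, and they are algebraic integers. We have $x\neq0$, because otherwise $w=1/2$. Hence the component is the whole conic $(2+xz)w=1$, and $p(x,\boldsymbol y)=0$ because $p(x,\boldsymbol y)z^3$ is a coordinate. The component has degree $2$, so it equals $C$, and $x,\boldsymbol y$ are rational. Thus $x=2^j-1$ with $j\in\mathcal R$. Conversely, each $j\in\mathcal R$ gives such a conic, and it has $a_e=(e-1)/2$.

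It remains to see that this conic has an integral divisor of degree $e$ exactly when $j\mid e$. At an integral point of degree $e'$, the norm of the unit $2+xz$ is congruent to $2^{e'}$ modulo $x=2^j-1$. As $j\geq3$, the congruence $2^{e'}\equiv\pm1$ forces $j\mid e'$. Conversely, since $x$ is odd, there are integers $\sigma_1,\dots,\sigma_j$ with $\sum_{i=1}^j2^{j-i}x^{i-1}\sigma_i=-1$. If $z_1,\dots,z_j$ have the $\sigma_i$ as their elementary symmetric functions, then $\prod_i(2+xz_i)=2^j-x=1$. This gives an integral divisor of degree $j$.

For the last assertion, let $\mathcal R$ be a recursively enumerable set of odd primes which is not recursive.
\end{proof}

We also verify \eqref{markoff}. The Markoff equation has no non-constant solution in $\R[t]$. Indeed, the entries of such a solution are non-zero. Take one with minimal sum of degrees and $\deg x\leq\deg y\leq\deg z$. Then $\deg z=\deg x+\deg y$. If $\deg x>0$, replacing $z$ by $3xy-z=(x^2+y^2)/z$ lowers the sum. If $x$ is constant, both linear factors of $y^2-3xyz+z^2=-x^2$ are constant, so they are proportional as linear forms, and $(y\pm z)^2=-x^2$. This is impossible. Hence the surface contains no real line or parabola, and its curves of degree at most $2$ are of two kinds. Pairs of lines conjugate over an imaginary quadratic field have $(a_e,b)=(e/2,0)$ and require even $e$. Conics with $\ell=2$ have $a_e=(e-1)/2$ and $b\leq1$. The sections $z=0$ and $z=1$ have integral divisors of all even degrees and of all degrees, respectively, and the latter has $b=1$.

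\section{Counting lattice points in a linear system}\label{secsystem}

In this section the curve $C$ is fixed, and $F,g,\ell,\delta$ are as in Section \ref{seccurves}. We put $D=[F:\Q]$ and $b=b(C)$. From now on, degrees of divisors are taken over $F$. For an effective divisor $Z$ on $\tC$, the number $M(Z)$ and the Chow forms of $Z$ are those of its direct image in $\PP^n_F$.

By a \emph{linear system} $\Lambda$ we mean the set of all effective divisors on $\tC$, defined over $F$, which are linearly equivalent to a given one. We always assume that the degree $d$ of $\Lambda$ is at least $2g+\ell+1$, and we put
$$
\nu=d+1-g-\ell\geq2 .
$$
The system has no base points, so we can choose $Z_0\in\Lambda$ disjoint from $C_\infty$. Let $V=H^0(\tC,\cO(Z_0))$, and write $Z_\phi=Z_0+\operatorname{div}\phi$ for $0\neq\phi\in V$. If the hyperplane with coefficients $\bu$ does not contain the image of $\tC$, it cuts out a divisor $E_{\bu}$ of degree $\delta$. If moreover $E_{\bu}$ is disjoint from $Z_0$, we call $\bu$ \emph{good}, and we write $\phi(E_{\bu})$ for the product of the values of $\phi$ at the geometric points of $E_{\bu}$, with multiplicities. The vector $\bu_\infty$ is good, and $E_{\bu_\infty}$ has support $C_\infty$.

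\begin{lemma}\label{lemchow}
There is a homogeneous polynomial map $\phi\mapsto\Phi_\phi$ of degree $\delta$, defined over $F$, from $V$ to the space of forms of degree $d$ in $\bu$, with the following properties. Over every extension of $F$, and for every $\phi\neq0$, the form $\Phi_\phi$ is a Chow form of $Z_\phi$. We have $\Phi_\phi(\bu_\infty)=\phi(E_{\bu_\infty})$. For each fixed $\bu$, the form $\phi\mapsto\Phi_\phi(\bu)$ is zero or a product of $\delta$ linear forms over $\Qbar$.
\end{lemma}

\begin{proof}
Let $\Psi$ be the Chow form of $Z_0$ with $\Psi(\bu_\infty)=1$, and let $\Phi$ be any Chow form of $Z_\phi$. Suppose that $\bu,\bu'$ are good and that $E_{\bu},E_{\bu'}$ are disjoint from $Z_\phi$. Weil's reciprocity law, applied to $\phi$ and the quotient of the two linear forms, gives
$$
\frac{\phi(E_{\bu})}{\phi(E_{\bu'})}=\frac{\Phi(\bu)\Psi(\bu')}{\Phi(\bu')\Psi(\bu)}.
$$
So there is a unique Chow form $\Phi_\phi$ of $Z_\phi$ such that
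\begin{equation}\label{weil}
\Phi_\phi(\bu)=\Psi(\bu)\,\phi(E_{\bu})
\end{equation}
for these $\bu$. For the remaining good $\bu$ both sides vanish. Interpolation at finitely many good rational vectors shows that $\phi\mapsto\Phi_\phi$ is a polynomial map as claimed. By \eqref{weil}, the last assertion holds for good $\bu$. It is a Zariski closed condition on $\bu$, so it holds in general.
\end{proof}

Let $A=\prod_{z\in C_\infty}F(z)$, an $F$-algebra of dimension $\ell$. By the Riemann--Roch Theorem, evaluation $V\to A$ is surjective and its kernel $W$ has dimension $\nu$. Roughly speaking, $Z_\phi$ is integral when the values of $\phi$ at infinity are units and its remaining coordinates are integers.

\begin{proposition}\label{propasym}
Suppose that $\Lambda$ contains an integral divisor. There is a constant $\gamma(\Lambda)>0$ such that, as $T\to\infty$,
$$
|\{Z\in\Lambda\text{ integral}: M(Z)\leq T\}|\sim\gamma(\Lambda)\,T^{\nu/\delta}(\log T)^b.
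$$
\end{proposition}

\begin{proof}
Choose a splitting $V=A\oplus W$ and a basis adapted to it, and write $\phi=(\xi,\omega)$. Then $\Phi_\phi(\bu_\infty)=\mathcal N(\xi)$, where $\mathcal N(\xi)$ is a product of positive powers of the norms $N_{F(z)/F}(\xi_z)$. A subscript $v$ denotes the tensor product with $F_v$, and a subscript $S$ the product of these over $v\in S_F$.

We first describe the integral divisors. For $v\notin S_F$ let
$$
\Omega_v=\{\phi\in V_v:\|\phi\|_v=1,\ |\mathcal N(\xi)|_v=\|\Phi_\phi\|_v\}.
$$
Since $\Phi_\phi\neq0$ for $\phi\neq0$, this is a compact open subset of $A_v^*\times W_v$. By the Nullstellensatz, $\|\Phi_\phi\|_v=\|\phi\|_v^\delta$ for all but finitely many $v$. Hence, for almost all $v$, the set $\Omega_v$ consists of the $(\xi,\omega)$ with $\xi$ a local unit and $\|\omega\|_v\leq1$.

Choose ideles $(\tau_{j,v})_{v\notin S_F}$ which represent the ideal classes of $\cO_{S_F}$. Let $\mathcal G$ be the set of $\phi\in V$ which lie in $\prod_{v\notin S_F}\tau_{j,v}\Omega_v$ for some $j$. By \eqref{chowint}, the map $\phi\mapsto Z_\phi$ identifies $\mathcal G/\cO_{S_F}^*$ with the set of integral divisors in $\Lambda$. Each product $\prod_v\tau_{j,v}\Omega_v$ is compact and open in the restricted product of the groups $A_v^*\times W_v$. It is therefore a finite union of cosets of a product of two compact open subgroups. It follows that $\mathcal G$ is a non-empty finite disjoint union of sets
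\begin{equation}\label{piece}
\xi_0\mathcal U\times(\omega_0+\fL).
\end{equation}
Here $\mathcal U$ has finite index in the group of $S$-units of $A$, and $\fL$ is a finitely generated $\cO_{S_F}$-module which spans $W$.

For $v\in S_F$ put $G_v(\phi)=M_v(\Phi_\phi)^{1/\delta}$. This function is continuous on $V_v$ and positive away from $0$, and $G_v(c\phi)=|c|_vG_v(\phi)$. For finite $v$ it is locally constant away from $0$. By \eqref{chowheight} and \eqref{chowint}, on the set \eqref{piece} we have
\begin{equation}\label{heightpiece}
M(Z_\phi)=\kappa\prod_{v\in S_F}G_v(\phi)^{\delta d_v},\qquad\kappa=\prod_{v\notin S_F}|\mathcal N(\xi_0)|_v^{d_v}.
\end{equation}

Next we divide by the units. Let $\Pi$ be a fundamental parallelotope for the logarithmic lattice of $\cO_{S_F}^*$ in the trace zero hyperplane of $\R^{S_F}$. Let $\theta\in\R^{S_F}$ have coordinates $d_v$ at the archimedean places and $0$ elsewhere. Put
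$$
\cF=\left\{\phi\in V_S:\text{all }\phi_v\neq0,\ (d_v\log G_v(\phi_v))_v\in\Pi+(-\infty,0]\theta\right\}.
$$
This is a relatively compact Borel set. We let a real number $t>0$ act on $V_S$ by scaling the archimedean components only. By \eqref{heightpiece}, the number we want is the sum, over the sets \eqref{piece}, of
\begin{equation}\label{tocount}
\left|\big(\xi_0\mathcal U\times(\omega_0+\fL)\big)\cap t\cF\right|,\qquad t=(T/\kappa)^{1/(\delta D)},
\end{equation}
divided by the number of roots of unity in $F$.

Writing $[x]$ for the Dirac mass at $x$, consider the measures
$$
\mu_t=(\log t)^{-b}\sum_{\xi\in\xi_0\mathcal U}[t^{-1}\xi]\quad\text{on }A_S,\qquad
\mu'_t=t^{-D\nu}\sum_{\omega\in\omega_0+\fL}[t^{-1}\omega]\quad\text{on }W_S.
$$
Fix a compact open subgroup of the non-archimedean part of $W_S$. By the Chinese Remainder Theorem, each of its cosets contains the non-archimedean component of an element of $\omega_0+\fL$. The elements belonging to one coset form a translate of a lattice in $W\otimes_\Q\R$ which does not depend on the coset. Riemann sums therefore show that $\mu'_t$ converges vaguely to a Haar measure $\mu'$ on $W_S$.

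For $R>0$, let $B_R\subseteq A_S$ be the set where all absolute values are at most $R$. In logarithmic coordinates, the condition $t^{-1}\xi\in B_R$ describes a product of simplices, one of dimension $|S_{F(z)}|-1$ for each $z\in C_\infty$. Up to moving its faces by $O_R(1)$, this region is the dilate by $\log t$ of a fixed region of dimension $b$. By Dirichlet's Unit Theorem, $\mu_t(B_R)$ tends to a positive constant $c$ which is independent of $R$. Hence $\mu_t$ converges vaguely to $c[0]$, and $\mu_t\otimes\mu_t'$ converges vaguely to $c[0]\otimes\mu'$.

The boundary of $\cF$ is a null set for this limit. Indeed, the points of $W_S$ with a zero component are negligible. At any other boundary point the non-archimedean $G_v$ are locally constant and take one of countably many values, and $(d_v\log G_v)_{v\mid\infty}$ lies on the boundary of the corresponding slice of the convex set $\Pi+(-\infty,0]\theta$. That boundary is a Lebesgue null set, and its preimage in $W_S$ is null by the homogeneity of the $G_v$. Moreover $\mu'(\cF\cap W_S)>0$, because countably many images of this set under units and dilations cover almost all of $W_S$.

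Therefore \eqref{tocount} is asymptotic to $c\,\mu'(\cF\cap W_S)\,t^{D\nu}(\log t)^b$. The proposition follows.
\end{proof}

\section{Proof of Theorem \ref{thmcurves}}

We now let $C$ vary among the curves of degree at most $\rho$. The letters $c,c_0,c_1,\dots$ denote positive constants which depend only on $k$, $n$ and $\rho$, and $c$ may change from one occurrence to the next. It is essential that they do not depend on the degree $d$ of the linear system. Constants implied by $O$ and $\ll$ may also depend on $S$ and $d$, but not on $C$ or $\Lambda$.

The geometrically irreducible curves of degree at most $\rho$ in $\A^n$ are parametrized by their Chow points. By Noetherian induction, we can partition the parameter space into finitely many smooth affine $k$-varieties $B\subseteq\A^p$ with the following properties. Over $B$ there is a smooth projective family $\mathcal C\to B$ with a finite morphism to $B\times\PP^n$ which is the normalization on each fiber. If the genus is positive, the relative Jacobian $\mathcal J\to B$ is embedded in some $B\times\PP^{p'}$ by a symmetric line bundle. We fix these data, and a projective embedding of each $\mathcal C$.

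A curve $C$ corresponds to a closed point $t$ of one of the $B$. We have $F=k(t)$ and $\tC=\mathcal C_t$, and we put $H(C)=H(t)$. Two different geometrically irreducible projective curves of degree at most $\rho$ have at most $\rho^2$ common points. So $t$ is determined by any $\rho^2+1$ distinct points on the image of $\mathcal C_t$ in $\PP^n$. By Lemma \ref{lemcompare}, if these points have height at most $Y$, then
\begin{equation}\label{heightcurve}
H(C)\leq(2Y)^{c_0}.
\end{equation}

\begin{definition}
The \emph{size} of a linear system $\Lambda$ on $\tC$ is
$$
Q(\Lambda)=\max\Big\{2,\ H(C)^{1/c_0},\ \min_{Z\in\Lambda}M(Z)\Big\}.
$$
\end{definition}

The minimum is taken over all members of $\Lambda$, integral or not. The field $F$ has a generator over $\Q$ of height at most $(2H(C))^c$. Taking the discriminant of its minimal polynomial, we get
\begin{equation}\label{disc}
|\Delta_F|\leq Q(\Lambda)^{c_1}.
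\end{equation}

\begin{lemma}\label{lemsize}
Suppose that the members $Z\in\Lambda$ with $M(Z)\leq Y$ together contain more than $\rho^3$ geometric points of $\tC$. Then $Q(\Lambda)\leq2Y$.
\end{lemma}

\begin{proof}
The fibers of $\tC\to\PP^n_F$ have at most $\rho$ points. So we obtain more than $\rho^2$ points of the image, each of height at most $Y$, and we apply \eqref{heightcurve}.
\end{proof}

We first show that there are few linear systems of bounded size.

\begin{lemma}\label{lemnumber}
For $Q\geq2$, there are at most $Q^{c_2\log 2d}$ pairs $(C,\Lambda)$ with $\Lambda$ of degree $d$ and $Q(\Lambda)\leq Q$.
\end{lemma}

\begin{proof}
By (F1) there are at most $Q^c$ possibilities for $C$. Fix one. If $g=0$, it carries at most one system of degree $d$. So assume $g\geq1$ and let $J=\mathcal J_t$. By the Silverman--Tate Theorem (\cite{Sil}, see also \cite[Theorem A.1]{DGH}), the canonical height $\hat h$ on $J$ satisfies
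\begin{equation}\label{ST}
|\hat h(x)-\log H(x)|\leq c\log Q\qquad(x\in J(\Qbar)).
\end{equation}
Let $\Lambda,\Lambda'$ be two of our systems, with members $\sum P_i$ and $\sum P_i'$ whose points have height at most $Q$ in $\PP^n$. Apply Lemma \ref{lemcompare} to $\mathcal C\to B\times\PP^n$ and to the difference map $\mathcal C\times_B\mathcal C\to\mathcal J$. With \eqref{ST}, this gives $\hat h(P_i-P_i')\leq c\log Q$. By the triangle inequality, the difference of the classes of $\Lambda$ and $\Lambda'$ is a point $x\in J(F)$ with $\hat h(x)^{1/2}\leq cd\sqrt{\log Q}$. For fixed $\Lambda'$, this point determines $\Lambda$.

We claim that $|J(F)/2J(F)|\leq Q^c$. The family $\mathcal J$ extends to an abelian scheme over the closure of $B$ in affine space over $\cO_k[1/q_0]$, for some fixed integer $q_0$. Clearing the denominators of $t$, we find an even integer $q\leq Q^c$ such that $J$ has good reduction away from $q$. The field $F'=F(J[2])$ has degree at most $c$ and is unramified over $F$ away from $q$. By \eqref{disc} and the usual bound for the different, its discriminant is at most $Q^c$, and so is its class number $h_{F'}$. Let $S'$ consist of the archimedean places of $F'$ and those dividing $q$. The proof of the weak Mordell--Weil Theorem \cite[C.1]{HS} gives
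$$
|J(F')/2J(F')|\leq\left(2^{|S'|}h_{F'}\right)^{2g}\leq Q^c.
$$
The kernel of $J(F)/2J(F)\to J(F')/2J(F')$ embeds in $H^1(\operatorname{Gal}(F'/F),J[2])$, which has order at most $c$. The claim follows, and hence also $|J(F)/4J(F)|\leq Q^c$.

Let $n(R)$ be the number of $x\in J(F)$ with $\hat h(x)^{1/2}\leq R$. Two such points in the same class modulo $4J(F)$ differ by $4y$ with $\hat h(y)^{1/2}\leq R/2$. Thus $n(R)\leq Q^c\,n(R/2)$. By \eqref{ST} and (F1), we have $n(\sqrt{\log Q})\leq Q^c$. At most $c\log 2d$ halvings lead from $R=cd\sqrt{\log Q}$ to this range, which proves the lemma.
\end{proof}

The next lemma is crude, as its exponent depends on $d$. It will enter the final bound only through logarithms and divisor functions.

\begin{lemma}\label{lembasis}
One can choose $Z_0$ and an $F$-basis of $V$ so that all coefficients of the polynomial map of Lemma \ref{lemchow} have height at most $Q(\Lambda)^{O(1)}$.
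\end{lemma}

\begin{proof}
The relative symmetric power $Y=\operatorname{Sym}^d_B\mathcal C$ is quasi-projective and parametrizes the effective divisors of degree $d$ on the fibers. Let $Y'\subseteq Y$ be an irreducible closed subvariety. Over the function field of $Y'$, choose a divisor $Z_0$ which is linearly equivalent to the universal divisor and disjoint from infinity, a basis of $V$, and finitely many good vectors $\bu$ which suffice for interpolation. These choices extend over a dense open subset of $Y'$ and keep their properties on every fiber there. Both factors on the right of \eqref{weil} are norms from finite flat schemes, so they commute with specialization. The coefficients of $\Phi$ are therefore regular functions on this open subset.

By Noetherian induction, $Y$ is a finite union of locally closed sets on each of which the coefficients are given by fixed regular functions. Now take the point of $Y(F)$ given by a member of $\Lambda$ with minimal $M(Z)$. It has height at most $Q(\Lambda)^{O(1)}$, by Lemma \ref{lemcompare} applied to $\mathcal C\to B\times\PP^n$ and to the map from the $d$-fold fiber power of $\mathcal C$ to $Y$. One more application of that lemma bounds the coefficients.
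\end{proof}

Let $N_\Lambda(T)$ be the number of \emph{prime} integral divisors $Z\in\Lambda$ with $M(Z)\leq T$. The following uniform bound is the main step of the proof.

\begin{proposition}\label{propunif}
Suppose that $d>\rho^3$. For every $T\geq1$,
$$
N_\Lambda(T)\ll Q(\Lambda)^{c_1+2-\nu/\delta}\;T^{\nu/\delta}(\log 2T)^b.
$$
\end{proposition}

\begin{proof}
Write $Q=Q(\Lambda)$. A prime divisor in $\Lambda$ has $d>\rho^3$ geometric points. By Lemma \ref{lemsize}, we may thus assume $T\geq Q/2$. We will bound the number of all integral $Z\in\Lambda$ with
\begin{equation}\label{dyadic}
T_1/2<M(Z)\leq T_1,
\end{equation}
for $1\leq T_1\leq T$, and then sum over $T_1=T,T/2,T/4,\dots$.

\smallskip
\emph{Step 1: linear forms.} We use the coordinates on $V$ given by Lemma \ref{lembasis}. Let $R_0,\dots,R_s$ be the non-zero forms among the $\phi\mapsto\Phi_\phi(1,u_1,\dots,u_n)$ with $u_i\in\{0,\dots,d\}$, where $R_0$ corresponds to $\bu_\infty$. Put $R=(R_0,\dots,R_s)$, and let $H(R(\phi))$ denote the projective height. A form of degree $d$ is recovered from its values at these vectors by a fixed rational linear map. So the $R_j$ have no common non-trivial zero, and
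\begin{equation}\label{MR}
M(Z_\phi)\asymp H(R(\phi))^D.
\end{equation}
If $Z_\phi$ is integral, then \eqref{chowint} gives $|R_0(\phi)|_v=\|R(\phi)\|_v$ for all $v$ not above $S$.

By Lemma \ref{lemchow} we can write $R_j=\prod_{i=1}^\delta L_{ji}$. We can take the linear forms $L_{ji}$ with coefficients of height $Q^{O(1)}$ in an extension $K/F$ of degree $O(1)$. For every choice of indices $i(j)$, the forms $L_{j,i(j)}$ have no common non-trivial zero. By Cramer's rule, each coordinate function is a linear combination of them with coefficients of height $Q^{O(1)}$. Choose a positive integer $q\leq Q^{O(1)}$ which is a common denominator of all the coefficients just mentioned and is large compared with their archimedean absolute values. For a place $v$ of $K$, put $\eta_v=|q|_v$ if $v$ is finite and $\eta_v=1/q$ otherwise. Then
$$
|L_{ji}(\phi)|_v\leq\eta_v^{-1}\|\phi\|_v,\qquad\max_j\min_i|L_{ji}(\phi)|_v\geq\eta_v\|\phi\|_v,
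$$
and consequently
\begin{equation}\label{Rbounds}
\eta_v^\delta\|\phi\|_v^\delta\leq\|R(\phi)\|_v\leq\eta_v^{-\delta}\|\phi\|_v^\delta.
\end{equation}
For $\phi\neq0$ define
$$
\beta_{jiv}(\phi)=\max\left\{\frac{|L_{ji}(\phi)|_v}{\|\phi\|_v},\ \eta_v^{2\delta}\right\}\in\left[\eta_v^{2\delta},\eta_v^{-1}\right].
$$
For all $j$ and $v$ we have
\begin{equation}\label{betaprod}
\|\phi\|_v^\delta\prod_{i=1}^\delta\beta_{jiv}(\phi)\leq\|R(\phi)\|_v.
\end{equation}
Indeed, either the left hand side equals $|R_j(\phi)|_v$, or one of the $\beta_{jiv}$ equals $\eta_v^{2\delta}$. In the second case their product is at most $\eta_v^{\delta+1}$, and \eqref{Rbounds} applies.

If $Z_\phi$ is integral and $v\notin S_K$, then $|R_0(\phi)|_v\geq\eta_v^\delta\|\phi\|_v^\delta$, and so $|L_{0i}(\phi)|_v\geq\eta_v^{2\delta-1}\|\phi\|_v$ for each $i$. Hence in this case
\begin{equation}\label{betaint}
|L_{0i}(\phi)|_v=\beta_{0iv}(\phi)\|\phi\|_v.
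\end{equation}

\smallskip
\emph{Step 2: types.} Let $H(\phi)$ be the projective height of the coordinate vector of $\phi$. By Minkowski's Theorem, each $Z\in\Lambda$ equals $Z_\phi$ for a $\phi$ with coordinates in $\cO_F$ and $\|\phi\|_v\leq|\Delta_F|^{1/(2D)}H(\phi)$ for all $v\mid\infty$. We fix one such $\phi$ for every integral $Z$ satisfying \eqref{dyadic}. Let $\mathfrak a$ be the ideal generated by its coordinates. The definition of the height gives
\begin{equation}\label{normal}
N\mathfrak a\leq|\Delta_F|^{1/2},\qquad|\Delta_F|^{-1/2}H(\phi)\leq\|\phi\|_v\leq|\Delta_F|^{1/2}H(\phi)\quad(v\mid\infty).
\end{equation}
The \emph{type} of $\phi$ consists of the ideal $\mathfrak a$, the numbers $\beta_{jiv}(\phi)$ for finite $v$, and the integer parts of $\log_2\|\phi\|_v$ and $\log_2\beta_{jiv}(\phi)$ for archimedean $v$.

There are $O(|\Delta_F|)$ possibilities for $\mathfrak a$. If $v$ lies above the prime $p$, then $\beta_{jiv}$ takes at most $1+O(\operatorname{ord}_pq)$ values. So the number of possibilities at all finite places together is at most a bounded power of the number of divisors of $q$. By \eqref{MR} and \eqref{Rbounds}, $H(\phi)^{\delta D}$ differs from $T_1$ by a factor of at most $Q^{O(1)}$. In view of \eqref{disc} and \eqref{normal}, each archimedean entry of the type takes $O(\log Q)$ values. By the divisor bound, there are
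\begin{equation}\label{numtypes}
\ll|\Delta_F|\,Q^{1/2}\leq Q^{c_1+1/2}
\end{equation}
types.

\smallskip
\emph{Step 3: values at infinity.} Fix a type and one $\phi$ of this type, and let $\phi'$ run through the chosen functions of the same type. The forms $L_{0i}$ are proportional to the evaluations at the geometric points at infinity. By \eqref{betaint}, the quotient $\phi'(z)/\phi(z)$ is an $S$-unit of $F(z)$ for each $z\in C_\infty$. By \eqref{normal}, its height is at most $(QT_1)^{O(1)}$. Therefore (F4) leaves
\begin{equation}\label{numunits}
\ll(\log QT_1)^b\ll Q^{1/2}(\log 2T)^b
\end{equation}
possibilities for the image of $\phi'$ in $A$.

\smallskip
\emph{Step 4: the remaining coordinates.} Put $B_{jiv}=\beta_{jiv}(\phi)\|\phi\|_v$, which equals $1$ for almost all $v$. The set
$$
\fL=\{\psi\in V:|L_{ji}(\psi)|_v\leq B_{jiv}\text{ for all $j,i$ and all finite $v$}\}
$$
is a lattice in $V\otimes_\Q\R$. We give this space the norm
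$$
|\psi|=\max_{j,\,i,\,v\mid\infty}|L_{ji}(\psi)|_v/B_{jiv}.
$$
Every $\phi'$ of our type lies in $\fL$ and has $|\phi'|\leq4$. Let $0\neq\psi\in\fL$. By \eqref{betaprod}, we have $\|R(\psi)\|_v\leq\|R(\phi)\|_v$ at the finite places and $\|R(\psi)\|_v\leq|\psi|^\delta\|R(\phi)\|_v$ at the others. So \eqref{MR} gives
\begin{equation}\label{key}
1\leq M(Z_\psi)\ll|\psi|^{\delta D}\,T_1.
\end{equation}

Two functions $\phi'$ with the same image in $A$ differ by an element of $\fL\cap W$ of norm at most $8$. This lattice has rank $D\nu$. Let $\lambda_1\leq\dots\leq\lambda_{D\nu}$ be its successive minima. From \eqref{key} we get $\lambda_1^{-\delta D}\ll T_1$.

Among $D+1$ vectors which are linearly independent over $\Q$, two are linearly independent over $F$. So there are $\psi_1,\psi_2\in\fL$ of norm at most $\lambda_{D+1}$ with $\psi_1/\psi_2$ non-constant. For $j=0,\dots,\rho^3$, the divisor $Z_{\psi_1+j\psi_2}$ contains the fiber of $\psi_1/\psi_2$ above $-j$. These fibers are non-empty and pairwise disjoint. Lemma \ref{lemsize} and \eqref{key} yield $Q\ll\lambda_{D+1}^{\delta D}T_1$.

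By (F3), the number of $\phi'$ with a given type and a given image in $A$ is therefore
$$
\ll T_1^{1/\delta}\max\{1,T_1/Q\}^{(\nu-1)/\delta}\ll T_1^{1/\delta}(T/Q)^{(\nu-1)/\delta},
$$
where we used $T\geq Q/2$. We multiply by \eqref{numtypes} and \eqref{numunits} and sum the geometric series in $T_1$. Since $1/\delta\leq1$, this proves the proposition.
\end{proof}

We can now prove Theorem \ref{thmcurves}. For every linear system of degree $d$ we have $\nu/\delta\geq d/\rho-\rho$. The saving in Proposition \ref{propunif} thus grows linearly with $d$, while the exponent in Lemma \ref{lemnumber} grows only logarithmically. Summing over dyadic ranges of $Q(\Lambda)$, we find a $d_0=d_0(k,n,\rho)$ such that, for every $d\geq d_0$, all the preceding results apply and
\begin{equation}\label{converge}
\sum_{(C,\Lambda),\ \deg\Lambda=d}Q(\Lambda)^{c_1+2-\nu/\delta}<\infty.
\end{equation}

Next we discard the divisors which are not prime in Proposition \ref{propasym}. Fix $C$ and a system $\Lambda$ of degree $d$, and let $n_j(T)$ be the number of prime integral divisors on $\tC$ of degree $j$ with $M(Z)\leq T$. For $j<d_0$, (F1) gives $n_j(T)\ll T^{c_3}$. For $j\geq d_0$, Proposition \ref{propunif} and \eqref{converge} give
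$$
n_j(T)\ll_j T^{(j+1-g-\ell)/\delta}(\log 2T)^b.
$$
Choose $d_1\geq d_0$ with $d_1/\rho-\rho\geq c_3+1$ and assume $d\geq d_1$. Then $n_j(T)\ll T^{(\nu-1/2)/\delta}$ for all $j<d$. An integral divisor of degree $d$ which is not prime is a sum of at most $d$ prime integral divisors of smaller degree, and $M$ is multiplicative. So there are $\ll T^{(\nu-1/2)/\delta}(\log 2T)^d$ such divisors with $M(Z)\leq T$. Put $\gamma(\Lambda)=0$ if $\Lambda$ has no integral member. Proposition \ref{propasym} now gives
\begin{equation}\label{primeasym}
N_\Lambda(T)=(\gamma(\Lambda)+o(1))\,T^{\nu/\delta}(\log T)^b.
\end{equation}

Finally, let $e\geq\rho d_1$. The number of geometric points of $\tC$ above singular points of $C$ is bounded in terms of $\rho$, and we assume that $e$ exceeds this bound. The Galois orbits in $\cO_S(C,e)$ then correspond bijectively to the prime integral divisors on $\tC$ of degree $e$ over $k$. If $r\nmid e$, there is no divisor of this degree, and we put $\gamma(C)=\Gamma(C)=0$. Otherwise $d=e/r\geq d_1$, and the divisor $Z$ attached to a point $\ba$ has $M(Z)=H(\ba)^{dD}=H(\ba)^{me}$. Hence
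$$
N(\cO_S(C,e),\cH)=e\sum_\Lambda N_\Lambda(\cH^{me}),
$$
where $\Lambda$ runs over the linear systems of degree $d$ on $\tC$. By \eqref{aed}, we have $\nu/\delta=a_e(C)$.

Let $\Gamma(C)$ be a suitable constant multiple of $\sum_\Lambda Q(\Lambda)^{c_1+2-\nu/\delta}$, the constant being independent of $C$. Since $d$ takes at most $\rho$ values, part (i) follows from Proposition \ref{propunif} and \eqref{converge}. By \eqref{primeasym} and dominated convergence, part (ii) holds with
$$
\gamma(C)=e\,(me)^{b(C)}\sum_\Lambda\gamma(\Lambda).
$$
If $\tC$ has an integral divisor of degree $e$ over $k$, its linear system has $\gamma(\Lambda)>0$. If it has none, then $\cO_S(C,e)$ is empty by the bijection above. This proves part (iii) and completes the proof of Theorem \ref{thmcurves}.

\begin{thebibliography}{99}

\bibitem{AK} A. B. Altman and S. L. Kleiman, \emph{Bertini theorems for hypersurface sections containing a subscheme}, Comm. Algebra \textbf{7} (1979), 775--790.

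\bibitem{Alv} M. Alvarado, \emph{Counting algebraic points of bounded degree on curves}, arXiv:2505.04219.

\bibitem{Bar14} F. Barroero, \emph{Counting algebraic integers of fixed degree and bounded height}, Monatsh. Math. \textbf{175} (2014), 25--41.

\bibitem{Bar15} F. Barroero, \emph{Algebraic $S$-integers of fixed degree and bounded height}, Acta Arith. \textbf{167} (2015), 67--90; arXiv:1309.7849.

\bibitem{BG} E. Bombieri and W. Gubler, \emph{Heights in Diophantine Geometry}, Cambridge University Press, 2006.

\bibitem{CLT} A. Chambert-Loir and Yu. Tschinkel, \emph{Integral points of bounded height on partial equivariant compactifications of vector groups}, Duke Math. J. \textbf{161} (2012), 2799--2836.

\bibitem{CV} S.-J. Chern and J. D. Vaaler, \emph{The distribution of values of Mahler's measure}, J. Reine Angew. Math. \textbf{540} (2001), 1--47.

\bibitem{Cou} J.-M. Couveignes, \emph{Enumerating number fields}, Ann. of Math. \textbf{192} (2020), 487--497.

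\bibitem{DSW} R. Dietmann, S. Shankar and M. Widmer, \emph{Quadratic integral points of bounded height}, arXiv:2612.29321.

\bibitem{DGH} V. Dimitrov, Z. Gao and P. Habegger, \emph{Uniformity in Mordell--Lang for curves}, Ann. of Math. \textbf{194} (2021), 237--298.

\bibitem{EV} J. S. Ellenberg and A. Venkatesh, \emph{The number of extensions of a number field with fixed degree and bounded discriminant}, Ann. of Math. \textbf{163} (2006), 723--741.

\bibitem{Fal} G. Faltings, \emph{Calculus on arithmetic surfaces}, Ann. of Math. \textbf{119} (1984), 387--424.

\bibitem{Gao} X. Gao, \emph{On Northcott's Theorem}, Ph.D. thesis, University of Colorado, 1995.

\bibitem{GG} R. Grizzard and J. Gunther, \emph{Slicing the stars: counting algebraic numbers, integers, and units by degree and height}, Algebra Number Theory \textbf{11} (2017), 1385--1436.

\bibitem{Gui} Q. Guignard, \emph{Counting algebraic points of bounded height on projective spaces}, J. Number Theory \textbf{170} (2017), 103--141.

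\bibitem{Henk} M. Henk, \emph{Successive minima and lattice points}, Rend. Circ. Mat. Palermo (2) Suppl. \textbf{70} (2002), 377--384.

\bibitem{HS} M. Hindry and J. H. Silverman, \emph{Diophantine Geometry: An Introduction}, Springer, 2000.

\bibitem{LR} C. Le Rudulier, \emph{Points alg\'ebriques de hauteur born\'ee sur la droite projective}, J. Th\'eor. Nombres Bordeaux \textbf{26} (2014), 789--812.

\bibitem{Lev} A. Levin, \emph{Integral points of bounded degree on affine curves}, Compos. Math. \textbf{152} (2016), 754--768.

\bibitem{LM} T. Loher and D. Masser, \emph{Uniformly counting points of bounded height}, Acta Arith. \textbf{113} (2004), 277--297.

\bibitem{MV} D. Masser and J. D. Vaaler, \emph{Counting algebraic numbers with large height II}, Trans. Amer. Math. Soc. \textbf{359} (2007), 427--445.

\bibitem{Mat} Yu. V. Matiyasevich, \emph{Hilbert's Tenth Problem}, MIT Press, 1993.

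\bibitem{Rum} R. S. Rumely, \emph{Arithmetic over the ring of all algebraic integers}, J. Reine Angew. Math. \textbf{368} (1986), 127--133.

\bibitem{Scha} S. H. Schanuel, \emph{Heights in number fields}, Bull. Soc. Math. France \textbf{107} (1979), 433--449.

\bibitem{Sch93} W. M. Schmidt, \emph{Northcott's theorem on heights I. A general estimate}, Monatsh. Math. \textbf{115} (1993), 169--181.

\bibitem{Sch95} W. M. Schmidt, \emph{Northcott's theorem on heights II. The quadratic case}, Acta Arith. \textbf{70} (1995), 343--375.

\bibitem{Sil} J. H. Silverman, \emph{Heights and the specialization map for families of abelian varieties}, J. Reine Angew. Math. \textbf{342} (1983), 197--211.

\bibitem{Thu} J. L. Thunder, \emph{Decomposable form inequalities}, Ann. of Math. \textbf{153} (2001), 767--804.

\bibitem{Wid09} M. Widmer, \emph{Counting points of fixed degree and bounded height}, Acta Arith. \textbf{140} (2009), 145--168.

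\bibitem{Wid16} M. Widmer, \emph{Integral points of fixed degree and bounded height}, Int. Math. Res. Not. IMRN (2016), 3906--3943.

\end{thebibliography}

\end{document}
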